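\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\1{\mathbf{1}}
\def\dif{\mathrm{d}}
\def\e{\mathrm{e}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}

\begin{document}

\title{Stable limit laws for transient random walks in random environment on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract:} Let $(X_n)$ be a transient random walk in an elliptic random environment on a supercritical Galton--Watson tree. The tree may have leaves, and no moment condition is imposed on the offspring number $\nu$. Write $A_1,\dots,A_\nu$ for the weights of the children of a vertex and $q$ for the extinction probability, and let $-a<0<b$ be the roots of $\E[q^{\nu-1}\sum_iA_i^t]=1$. Put $\Lambda=a+b$ if the tree has no leaves and $\Lambda=b$ otherwise. Under a non-arithmetic condition, we prove that the time between two regenerations has tail $C_*x^{-\Lambda}(1+o(1))$ with $C_*\in(0,\infty)$. This gives the Kesten--Kozlov--Spitzer theorem on trees in all its regimes: annealed $\Lambda$-stable limit laws for $\Lambda<2$, displacement of order $n/\log n$ for $\Lambda=1$, and Gaussian limits for $\Lambda\ge2$. We also show, without the non-arithmetic condition, that the speed is positive if and only if $\Lambda>1$. For leafless trees these results sharpen A\"id\'ekon's estimate $|X_n|=n^{\Lambda+o(1)}$ to a limit law and decide the borderline case of his speed criterion. For trees with leaves they extend Hammond's stable limit theorem to all $\Lambda$ and to weights on both sides of $1$.

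\section{Introduction}

Consider a nearest-neighbour random walk on $\Z$ in an i.i.d.\ random environment, transient to the right. Let $\varrho$ be the ratio of the probabilities of a left and a right step, with $\log\varrho$ non-arithmetic, and let $\kappa>0$ solve $\E\varrho^\kappa=1$. Kesten, Kozlov and Spitzer \cite{KKS} proved that the hitting time of $n$, suitably normalized, has a $\kappa$-stable limit if $\kappa<2$ and a Gaussian limit if $\kappa\ge2$. The position at time $n$ is of order $n^\kappa$ if $\kappa<1$ and of order $n/\log n$ if $\kappa=1$. The constants for $\kappa<1$ were identified in \cite{ESZ}.

The corresponding walk on a tree was introduced by Lyons and Pemantle \cite{LP}, who found the criterion for transience. A transient walk can be slowed down in two ways. On a Galton--Watson tree without leaves, it is delayed in long stretches of vertices with one child. A\"id\'ekon \cite{Aid08} identified the exponent $\Lambda$ of these traps. He showed that the speed is positive if $\Lambda>1$, and that $|X_n|=n^{\Lambda+o(1)}$ if $\Lambda<1$; see \cite{Aid10} for large deviations. On a tree with leaves, the walk is delayed in finite subtrees. For a constant bias this was studied in \cite{LPP,BFGH,Bow}, and there a lattice effect prevents convergence in law in the zero-speed regime \cite{BFGH}. For random biases, Hammond \cite{Ham}, building on his work with Ben Arous \cite{BH}, proved a stable limit law. Central limit theorems are known in several cases with small traps, see e.g.\ \cite{PZ,CTU}.

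In this paper we prove the full analogue of the theorem of \cite{KKS} on Galton--Watson trees, with or without leaves. Theorem \ref{main} shows that the regeneration times $\Theta_j$ of the walk satisfy
$$
\P^*(\Theta_2-\Theta_1>x)\sim C_*x^{-\Lambda},\qquad x\to\infty,
$$
for every finite value of $\Lambda$, and gives the resulting limit laws.

The closest earlier result is Hammond's. It concerns trees with leaves, i.i.d.\ weights in a compact subset of $(1,\infty)$, and $\Lambda<1$. To our knowledge, no limit law was previously known for leafless trees with $\Lambda\le2$, for $1\le\Lambda\le2$ on trees with leaves, or for $\Lambda<1$ when the weights can be smaller than $1$. The criterion of \cite{Aid08} also does not decide whether the speed vanishes at $\Lambda=1$. As in \cite{KKS}, our limit laws are annealed, and we do not give their scale in closed form.

Our starting point is the method used by Chen and Zhang \cite{CZ} for the left tail of the martingale limit of a branching process in a random environment. They isolate the one-child term of the branching recursion and turn it into a probability by a Cram\'er change of measure. The other terms involve two subtrees, are therefore of smaller order, and enter the key renewal theorem as a remainder. In its abstract form this last step is Goldie's implicit renewal theorem \cite{Gol}.

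We apply this scheme at both roots of the Cram\'er equation. At the negative root it gives the left tail of the escape probability (Lemma \ref{lefttail}). This tail determines the cost of making the walk return $k$ times from a subtree. With these costs as weights, the crossing numbers of the edges form a multitype branching process (Lemma \ref{branching}). The idea of this representation comes from \cite{KKS}, and it was developed for recurrent walks on trees in \cite{AdR}. At the positive root, the scheme gives the expected number of edges that are crossed very often (Lemma \ref{occupation}). A telescoping identity, in the spirit of \cite{JO}, converts this into the tail of the regeneration time. No geometric description of the traps is needed.

The rest of this section sets up the model and states the theorem. Section \ref{sec:lemmas} studies the escape probability and the process of crossing numbers. Section \ref{sec:proof} contains the proof of the theorem and ends with an example.

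\medskip

Let $(\nu,A_1,\dots,A_\nu)$ be a random vector with $\nu\in\{0,1,2,\dots\}$, $1<\E\nu\le\infty$ and $A_i>0$. Its entries may be dependent. Independent copies of this vector generate a Galton--Watson tree with root $o$, in which a vertex $z$ has $\nu(z)$ children with weights $A_1(z),\dots,A_{\nu(z)}(z)$. We add a parent $o_*$ to $o$ and write $|z|$ for the distance from $z$ to $o_*$.

Given the weighted tree, the walk starts at $X_0=o_*$. From $o_*$ it jumps to $o$. From $z\ne o_*$ it jumps to the parent of $z$, or to the $i$-th child of $z$, with respective probabilities
$$
\frac1{1+\sum_jA_j(z)}\qquad\text{and}\qquad\frac{A_i(z)}{1+\sum_jA_j(z)} .
$$
Let $\P$ be the annealed law, $q<1$ the extinction probability, and $\P^*$ the law $\P$ conditioned on the tree being infinite. Put $T_n=\inf\{j:|X_j|=n\}$. The \emph{regeneration times} $\Theta_1<\Theta_2<\cdots$ are the times at which the walk has just crossed an edge that it crosses only once, as in \cite{LPP}.

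Let $\beta$ be the quenched probability that the walk never returns to $o_*$. Let $\beta_i$ be the same quantity for the subtree of the $i$-th child of $o$. The $\beta_i$ are i.i.d.\ copies of $\beta$, independent of the vector at the root, and the Markov property gives
\begin{equation}\label{rec}
\frac{\beta}{1-\beta}=\sum_{i=1}^\nu A_i\beta_i .
\end{equation}

\begin{assumption}\label{A1}
There is a constant $K$ with $K^{-1}\le A_i\le K$ a.s., and $\P(\beta>0)>0$.
\end{assumption}

By \eqref{rec}, $\P(\beta=0)$ is a fixed point of the generating function $f$ of $\nu$. It therefore equals $q$, and the walk is $\P^*$-a.s.\ transient. With the convention $0^0=1$, define a measure $\p$ on $[K^{-1},K]$ and a function $p$ by
$$
\int\varphi\,\dif\p=\E\Big[\sum_{i=1}^\nu q^{\nu-1}\varphi(A_i)\Big],\qquad p(t)=\int y^t\,\p(\dif y),\quad t\in\R .
$$
The function $p$ is finite and convex, and $p(0)=f'(q)<1$. Hence $\{p<1\}=(-a,b)$ for some $a,b\in(0,\infty]$, and $p=1$ at each finite endpoint. Set
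$$
\Lambda=\begin{cases}a+b,&q=0,\\ b,&q>0.\end{cases}
$$
This agrees with the exponent of \cite{Aid08} in the first case and with that of \cite{Ham} in the second.

\begin{assumption}\label{A2}
$\Lambda<\infty$, and $\p$ is not carried by $\{r^n:n\in\Z\}$ for any $r>1$.
\end{assumption}

Our main result is the following.

\begin{theorem}\label{main}
Suppose that Assumption \ref{A1} holds. The following statements hold under $\P^*$.

\emph{(a)} $|X_n|/n$ converges a.s.\ to a constant $v$, and $v>0$ if and only if $\Lambda>1$. If $\Lambda>2$, then $(|X_n|-vn)/\sqrt n$ converges in law to a non-degenerate centred normal variable.

\emph{(b)} Suppose that Assumption \ref{A2} also holds. Then there is $C_*\in(0,\infty)$ such that
\begin{equation}\label{tail}
\P^*(\Theta_2-\Theta_1>x)\sim C_*x^{-\Lambda},\qquad x\to\infty .
\end{equation}
If $\Lambda\le2$, there is a non-degenerate $\Lambda$-stable variable $S$ such that
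\begin{align*}
0<\Lambda<1:&\quad \frac{T_n}{n^{1/\Lambda}}\Rightarrow S, && \frac{|X_n|}{n^\Lambda}\Rightarrow S^{-\Lambda};\\
\Lambda=1:&\quad \frac{T_n-u_n}{n}\Rightarrow S, && \frac{\log n}{n}\,|X_n|\Rightarrow\frac1{c_*};\\
1<\Lambda<2:&\quad \frac{T_n-n/v}{n^{1/\Lambda}}\Rightarrow S, && \frac{|X_n|-vn}{n^{1/\Lambda}}\Rightarrow-v^{1+1/\Lambda}S;\\
\Lambda=2:&\quad \frac{T_n-n/v}{\sqrt{n\log n}}\Rightarrow S, && \frac{|X_n|-vn}{\sqrt{n\log n}}\Rightarrow-v^{3/2}S .
\end{align*}
Here $(u_n)$ is deterministic and $u_n\sim c_*n\log n$ with $c_*\in(0,\infty)$. The variable $S$ is positive if $\Lambda<1$, totally skewed to the right if $\Lambda<2$, and centred if $\Lambda>1$.
\end{theorem}

We end the introduction with some notation. A \emph{type} is a pair $\tau=(k,\sigma)$ with $k\ge0$ an integer and $\sigma\in\{0,1\}$. It is \emph{closed} if $\sigma=0$ and \emph{open} if $\sigma=1$. We put
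$$
s=s(\tau)=1+k,\qquad \ell(\tau)=2k+\sigma,\qquad U_t(\tau)=s^{t-\sigma},\qquad w(\tau)=\E[(1-\beta)^k\beta^\sigma],
$$
and $\tau_0=(0,1)$. Note that $0<w\le U_0$. The letters $c,C$ denote positive constants that may change between occurrences. They may depend on exponents that have been fixed, but never on a type. The symbol $\Rightarrow$ denotes convergence in law. We fix once and for all a number $\delta$ with $0<\delta<\min\{a,b,1/2\}$.

\section{Auxiliary Lemmas}\label{sec:lemmas}

Assumption \ref{A1} is in force from now on. We begin with the renewal statement that will be used at both roots.

\begin{lemma}\label{renewal}
Let $\m$ be a measure on $[K^{-1},K]$ of mass less than $1$ which is not carried by any set $\{r^n:n\in\Z\}$. Suppose that $\int y^\gamma\m(\dif y)=1$ for some $\gamma>0$, and put $\mu=\int y^\gamma\log y\,\m(\dif y)>0$. Let $\Phi(x)$ be the mass given to $(x,\infty)$ by a finite measure on $(0,\infty)$, and let $J(x)=\Phi(x)-\int\Phi(x/y)\m(\dif y)$. If $\int_0^\infty|J(x)|x^{\gamma-1}\dif x<\infty$, then
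$$
\lim_{x\to\infty}x^\gamma\Phi(x)=\frac1\mu\int_0^\infty J(x)x^{\gamma-1}\dif x .
$$
\end{lemma}

This is \cite[Theorem 2.3]{Gol}, applied to a multiplier whose law is $\m$ completed by an atom at $0$. It is proved by the change of measure $y^\gamma\m(\dif y)$ and the key renewal theorem.

\begin{lemma}[Left tail of the escape probability]\label{lefttail}
\emph{(i)} If $0<\alpha<a$, then $\P(0<\beta\le x)\le Cx^\alpha$ for $x>0$. Consequently
$$
0\le\E\e^{-x\beta}-q\le Cx^{-\alpha},\qquad 0\le w(k,0)-q\le Cs^{-\alpha},\qquad w(k,1)\le Cs^{-1-\alpha}.
$$
\emph{(ii)} If $q=0$ and $a<\infty$, then $w(k,0)\ge cs^{-a}$.

\noindent\emph{(iii)} If $q=0$ and Assumption \ref{A2} holds, then $\P(\beta\le x)\sim Dx^a$ as $x\downarrow0$ for some $D\in(0,\infty)$, and $w(k,\sigma)\sim aD\,\Gamma(a+\sigma)k^{-a-\sigma}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
(i) Let $F(x)=\P(0<\beta\le x)$ and $x'=x/(1-x)$ for $x\le1/2$. If $0<\beta\le x$, then $0<\sum A_i\beta_i\le x'$ by \eqref{rec}. Either exactly one $\beta_i$ is positive, or at least two are positive and all are at most $Kx'$. Thus
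$$
F(x)\le\int F(x'/y)\,\p(\dif y)+F(Kx')^2\,\E\big[\nu(\nu-1)(q+F(Kx'))^{\nu-2}\big].
$$
Choose $\varepsilon>0$ such that $\rho:=\max\{p(0)+\varepsilon,\ (1+\varepsilon)^\alpha p(-\alpha)+\varepsilon(2K)^\alpha\}<1$. Since $F(0+)=0$ and $q<1$, there is $x_0>0$ such that
$$
F(x)\le\int F\big((1+\varepsilon)x/y\big)\,\p(\dif y)+\varepsilon F(2Kx),\qquad x\le x_0 .
$$
For $\eta>0$, the finite number $m_\eta=\sup_{x>0}F(x)/(x^\alpha+\eta)$ therefore satisfies $m_\eta\le\max\{\rho m_\eta,x_0^{-\alpha}\}$. So $m_\eta\le x_0^{-\alpha}$, and we let $\eta\downarrow0$. The other bounds follow by integration, using $(1-\beta)^k\le\e^{-k\beta}$ and $\beta\e^{-k\beta/2}\le1/k$.

(ii) Let $\zeta_1,\zeta_2,\dots$ be the values of $\1_{\{\nu=1\}}/A_1$ along the leftmost ray. They are i.i.d., and $\E\zeta_1^a=p(-a)=1$. By \eqref{rec}, $1/\beta\ge\zeta_1/\beta_1$, and hence $1/\beta\ge\zeta_1\cdots\zeta_n$ for all $n$. The martingale $(\zeta_1\cdots\zeta_n)^a$ is eventually $0$. Stopped when it first exceeds $x^a\ge1$, it is bounded by $(Kx)^a$. Optional stopping gives $\P(1/\beta>x)\ge(Kx)^{-a}$, and we take $x=k+2$.

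(iii) Apply Lemma \ref{renewal} with $\Phi(x)=\P(1/\beta>x)$, with $\gamma=a$, and with $\m$ the law of $\zeta_1$ restricted to $(0,\infty)$. Since $1/\beta>\zeta_1/\beta_1$, we have $J\ge0$ and
$$
a\int_0^\infty J(x)x^{a-1}\dif x=\E\big[\beta^{-a}-(\zeta_1/\beta_1)^a\big]>0 .
$$
On $\{\nu=1\}$ the integrand equals $\beta^{-a}-(\beta^{-1}-1)^a\le C\beta^{-(a-1)^+}$. On $\{\nu\ge2\}$ it is at most $(1+K/\max\{\beta_1,\beta_2\})^a$. Both bounds are integrable by (i), with $\alpha$ close to $a$. This proves the first claim. The second follows from it by integrating $(1-x)^kx^\sigma$ against the law of $\beta$.
\end{proof}

We next describe the crossing numbers. Give each vertex an infinite stack of instructions (``up'', or the index of a child), conditionally i.i.d.\ with the transition probabilities at that vertex. The walk uses one instruction at each visit. The stacks in the subtree of $z$ determine a sequence of excursions into this subtree from the parent of $z$. Let $E_z(k,0)$ be the event that the first $k$ of them return. Let $E_z(k,1)$ be the event that the first $k$ return and the next one does not. Then $\P(E_o(\tau))=w(\tau)$. We write
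$$
\P_\tau=\P(\,\cdot\mid E_o(\tau)),\qquad\Q_\tau=w(\tau)\P_\tau ,
$$
and use $\E_\tau[\cdot]$ and $\Q_\tau[\cdot]$ for the corresponding integrals.

On $E_o(k,\sigma)$, run the first $k+\sigma$ excursions from $o_*$. Give each vertex $z\neq o_*$ the type $\tau_z=(k_z,\sigma_z)$, where $k_z$ is the number of steps from $z$ to its parent, and $\sigma_z=1$ exactly when the walk eventually stays in the subtree of $z$. The edge above $z$ is then crossed $\ell(\tau_z)$ times. A vertex is \emph{visited} if its type is not $(0,0)$. From now on the type of the root is assumed to be different from $(0,0)$.

For $\tau=(k,\sigma)$, let $\xi$ have the Gamma$(k+\sigma,1)$ law and be independent of $(\nu,A_1,\dots,A_\nu)$. Given these variables, let $k_1,\dots,k_\nu$ be independent Poisson variables with means $A_i\xi$. For a function $\Psi$ of the types $\tau_1,\dots,\tau_\nu$, define
$$
\langle\Psi\rangle_{(k,0)}=\E\,\Psi\big(((k_i,0))_{i\le\nu}\big),\qquad
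\langle\Psi\rangle_{(k,1)}=\E\sum_{j=1}^\nu A_j\,\Psi\big(((k_i,\1_{\{i=j\}}))_{i\le\nu}\big).
$$

\begin{lemma}\label{branching}
Let $\tau_1,\dots,\tau_\nu$ be the types of the children of $o$. For $\Psi\ge0$,
\begin{equation}\label{offspring}
\Q_\tau[\Psi]=\Big\langle\Psi\prod_{i=1}^\nu w(\tau_i)\Big\rangle_\tau .
\end{equation}
Under $\P_\tau$, given $\nu$ and these types, the subtrees of the children are independent with laws $\P_{\tau_i}$.
\end{lemma}

\begin{proof}
Let $\sigma=0$. The event $E_o(\tau)$ occurs with children of types $(k_i,0)$ if and only if two conditions hold. First, $E_i(k_i,0)$ occurs for each child $i$. Second, the stack at $o$ begins with a word that contains $k$ letters ``up'' and $k_i$ letters $i$ for each $i$, and ends with ``up''.

Let $\sigma=1$. Almost surely the last excursion visits $o$ finitely often, so exactly one child $j$ is open. The conditions are now that $E_i(\tau_i)$ occurs for each $i$, and that the word contains $k$ letters ``up'' and $k_i+\1_{\{i=j\}}$ letters $i$, and ends with $j$.

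Put $r=k+\sigma$. Counting words, the conditional probability of the condition on the stack at $o$ is
$$
\frac{(r-1+\sum k_i)!}{(r-1)!\,\prod k_i!}\cdot\frac{\prod A_i^{k_i}}{(1+\sum A_i)^{r+\sum k_i}}
=\int_0^\infty\frac{x^{r-1}\e^{-x}}{(r-1)!}\prod_i\frac{(A_ix)^{k_i}\e^{-A_ix}}{k_i!}\,\dif x
$$
if $\sigma=0$, and $A_j$ times this if $\sigma=1$. The subtrees with their stacks are i.i.d.\ and independent of the weights and the stack at $o$. Both assertions follow.
\end{proof}

The \emph{block} $\B_z$ of a vertex $z$ consists of $z$ and those descendants $z'$ such that every vertex on the path from $z$ to $z'$, other than $z$, has $k\ge1$. We write $\B=\B_o$ and
$$
L=\sum_{z\in\B}\ell(\tau_z).
$$
Let $L_i$ be the same sum over the block of the $i$-th child if $k_i\ge1$, and let $L_i=0$ otherwise. Then $L=\ell(\tau)+\sum L_i$. Let $N$ be the number of visited children of $o$. Define the kernels
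$$
M\varphi(\tau)=\Big\langle\sum_{j:\,k_j\ge1}\varphi(\tau_j)\prod_{i\ne j}w(\tau_i)\Big\rangle_\tau,\qquad G=\sum_{n\ge0}M^n .
$$
Write $M_{\sigma\sigma'}$ for the part of $M$ that leads from types $(\cdot,\sigma)$ to types $(\cdot,\sigma')$, so that $M_{01}=0$. By Lemma \ref{branching} and induction, every nonnegative function $\Psi$ of a block satisfies
\begin{equation}\label{many}
\Q_\tau\Big[\sum_{z\in\B:\,|z|=n+1}\Psi(\B_z)\Big]=M^n\varphi(\tau),\qquad\text{where }\varphi(\tau')=\Q_{\tau'}[\Psi(\B)] .
\end{equation}

\begin{lemma}[One-generation estimates]\label{onestep}
Fix $r\ge0$.

\emph{(i)} Let $m\in\{1,2\}$ and $t_1,\dots,t_m\in\R$. With the sum running over distinct visited children,
$$
\Big\langle N^r\sum_{j_1,\dots,j_m}\ \prod_{l=1}^mU_{t_l}(\tau_{j_l})\prod_{i\notin\{j_1,\dots,j_m\}}w(\tau_i)\Big\rangle_\tau\le C\,U_{t_1+\dots+t_m}(\tau).
$$

\emph{(ii)} Let $\varphi$ be locally Lipschitz on $(0,\infty)$ with $|\varphi(y)|+|\varphi'(y)|\le(y+y^{-1})^r$ a.e. Then, for $\tau=(k,\sigma)$ and with $s'=s(\tau')$,
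$$
\Big|\sum_{\tau'}M_{\sigma\sigma}(\tau,\tau')\,(s/s')^\sigma\varphi(s'/s)-\int\varphi\,\dif\p\Big|\le Cs^{-\delta},
$$
where $C$ does not depend on $\varphi$.

In particular, for each $t\in\R$,
\begin{equation}\label{drift}
|M_{\sigma\sigma}U_t-p(t)U_t|\le CU_{t-\delta},\qquad M_{10}U_t\le CU_{t-\delta}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Call $j_1,\dots,j_m$ marked. If there is an open child and it is not marked, bound its weight by $U_0$ and mark it too. The marked children then consist of $\sigma$ open children and $m'\le2$ visited closed children. Let $N'\ge N-3$ be the number of unmarked visited children, and let $\lambda=w(1,0)<1$. The product of $N^r$ and the unmarked weights is at most $CN^r\lambda^{N'}\le C\lambda^{N'/2}$.

Condition on $\xi$ and the weights, so that the $k_i$ are independent. Each unmarked child contributes a factor at most $1-(1-\sqrt\lambda)(1-\e^{-\xi/K})\le\e^{-c(\xi\wedge1)}$. By the standard bounds on Poisson moments, a marked closed child with exponent $t$ contributes at most $C(\xi\wedge1)(1+\xi)^t$, and the open child at most $C(1+\xi)^{t-1}$. There are at most $\nu^{m'+\sigma}$ ways to place the marks. With $t=t_1+\dots+t_m$, the left side is therefore at most
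$$
C\,\E\Big[(1+\xi)^{t-\sigma}\nu^\sigma\big(\nu(\xi\wedge1)\big)^{m'}\e^{-c\nu(\xi\wedge1)}\Big]
\le C\,\E\Big[(1+\xi)^{t-\sigma}\nu^\sigma\e^{-c\nu(\xi\wedge1)/2}\Big].
$$
The event $\{\xi\ge1\}$ contributes at most $C\,\E(1+\xi)^{t-\sigma}\le Cs^{t-\sigma}$. On $(0,1)$ the density of $\xi$ is at most $1/(k+\sigma-1)!$, and $\int_0^1\nu^\sigma\e^{-c\nu x/2}\dif x\le C$. So $\{\xi<1\}$ also contributes at most $Cs^{t-\sigma}$.

(ii) For bounded $s$ the claim follows from (i), so let $s$ be large. Put $\varphi_\sigma(y)=y^{-\sigma}\varphi(y)$ and $s_j=1+k_j$, and let $\mathcal L(x)=\E\e^{-x\beta}$. Averaging over the $k_i$ with $i\ne j$, the sum in (ii) becomes
$$
\E\sum_{j=1}^\nu A_j^\sigma\,\varphi_\sigma(s_j/s)\1_{\{k_j\ge1\}}\prod_{i\ne j}\mathcal L(A_i\xi).
$$
Let $\mathcal A=\{s/2\le\xi\le2s\}$. We have $\mathcal L(A_i\xi)\le\e^{-c(\xi\wedge1)}$ and $\nu\e^{-c\nu(\xi\wedge1)}\le C(1+1/\xi)$. Hence $\mathcal A^c$ contributes at most $Cs^{r+1}\E[(1+\xi)^{r+1}(1+1/\xi);\mathcal A^c]$, which is exponentially small in $s$.

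On $\mathcal A$, Lemma \ref{lefttail}(i) gives $q\le\mathcal L(A_i\xi)\le q+Cs^{-\delta}\le\lambda':=(1+q)/2$. So the product differs from $q^{\nu-1}$ by at most $C\nu\lambda'^{\,\nu}s^{-\delta}$. Given the weights, $s_j/s$ has uniformly bounded moments of every positive and negative order, and $\E(s_j/s-A_j)^2\le C/s$. Replacing the product by $q^{\nu-1}$ therefore costs $O(s^{-\delta})$. By the Cauchy--Schwarz inequality, replacing $\varphi_\sigma(s_j/s)\1_{\{k_j\ge1\}}\1_{\mathcal A}$ by $\varphi_\sigma(A_j)$ then costs $O(s^{-1/2})\,\E[\nu q^{\nu-1}]$. What remains is $\int\varphi\,\dif\p$, because $A_j^\sigma\varphi_\sigma(A_j)=\varphi(A_j)$.

The first bound in \eqref{drift} is (ii) for a multiple of $y^t$. For the second, bound the weight of the open child by $CU_{-\delta}$, using Lemma \ref{lefttail}(i), and apply (i) with $m=2$.
\end{proof}

\begin{lemma}\label{green}
If $-a<t<b$, then $GU_t\le CU_t$, and $M^nU_t\le C\rho^nU_t$ for some $\rho<1$. In particular, under each $\P_\tau$ the block $\B$ is a.s.\ finite and its height has an exponential tail.
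\end{lemma}

\begin{proof}
Let $P$ be one of the kernels $M_{00}$, $M_{11}$, and put $G_P=\sum_nP^n$. We first find a finite positive function $V$ with $PV<V$ at every type.

For $M_{11}$ take $V=w$. Indeed $w=\langle\prod w(\tau_i)\rangle$ by \eqref{offspring}, and $M_{11}w$ omits the positive contribution of an open child with $k_j=0$. For $M_{00}$ take $V=1-w$. Then $V=\langle1-\prod w(\tau_i)\rangle$ is the probability that at least one of $\nu$ conditionally independent events, with probabilities $1-w(\tau_i)$, occurs. The function $M_{00}V$ is the probability that exactly one occurs. It is strictly smaller because $\P(\nu\ge2)>0$.

Write $U=U_t$. Since $p(t)<1$, \eqref{drift} gives $\rho_1<1$ and a finite nonempty set $I$ of types with $PU\le\rho_1U+C\1_I$. As $\1_I\le C(V-PV)$, we have $G_P\1_I\le CV<\infty$. Decomposing at the first entrance into $I$,
$$
G_P\1_I\le\Big(\max_IG_P\1_I\Big)\sum_{n\ge0}(\1_{I^c}P)^n\1_I\le CU .
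$$
The last step holds because the series is dominated by any nonnegative function that is at least $1$ on $I$ and superharmonic for $P$ off $I$. Now apply $\sum_{n<n_0}P^n$ to the inequality $(1-\rho_1)U\le U-PU+C\1_I$ and let $n_0\to\infty$. This gives $G_PU\le CU$.

Since $M_{01}=0$, we have $G=G_{M_{00}}+G_{M_{11}}+G_{M_{11}}M_{10}G_{M_{00}}$. Together with $M_{10}U\le CU$, this yields $GU\le CU$. The function $W=GU$ satisfies $U\le W\le CU$ and $MW=W-U\le(1-1/C)W$, which proves the geometric bound. Finally, by \eqref{many} the $\Q_\tau$-mean size of the $n$-th generation of $\B$ is $M^nw(\tau)\le M^nU_0(\tau)\le C\rho^nU_0(\tau)$.
\end{proof}

Because $\B$ is finite, any function $\Psi$ of a block satisfies the telescoping identity
\begin{equation}\label{telescope}
\Psi(\B)=\sum_{z\in\B}\Big(\Psi(\B_z)-\sum_{z'\in\B\text{ a child of }z}\Psi(\B_{z'})\Big).
\end{equation}
To estimate its terms, let $L'\ge L''$ be the two largest of the $L_i$, taken to be $0$ when absent. Put $\bar L=L-L'\le\ell+NL''$, where $\ell=\ell(\tau)$. For $\theta,\eta>0$ we then have
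\begin{equation}\label{calE}
\begin{gathered}
\bar L^{\theta+\eta}+\bar L^\eta(L')^\theta+N(L'')^{\theta+\eta}\le C\,\mathcal E_{\theta,\eta},\\
\mathcal E_{\theta,\eta}:=\ell^{\theta+\eta}+\ell^\eta\sum_iL_i^\theta+N^{\theta+\eta+1}\sum_{i\ne j}L_i^\theta L_j^\eta .
\end{gathered}
\end{equation}

\begin{lemma}\label{moments}
Let $\alpha\in[0,a]$ be finite and such that $w\le CU_{-\alpha}$. Then, for $\gamma,\theta,\eta\in(0,\alpha+b)$,
$$
\Q_\tau[L^\gamma]\le CU_{\gamma-\alpha}(\tau),\qquad\Q_\tau[\mathcal E_{\theta,\eta}]\le CU_{\theta+\eta-\alpha}(\tau).
$$
In particular, $\E_{\tau_0}L^\gamma<\infty$ for all $0<\gamma<\Lambda$.
\end{lemma}

\begin{proof}
Suppose that the first bound holds for the exponents $\theta$ and $\eta$. By Lemmas \ref{branching} and \ref{onestep}(i), the three terms of $\mathcal E_{\theta,\eta}$ have integrals at most $CU_{\theta+\eta-\alpha}$, $CU_{\theta+\eta-\alpha}$ and $CU_{\theta+\eta-2\alpha}$. This gives the second bound for $(\theta,\eta)$.

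For the first bound it suffices to show that
\begin{equation}\label{increment}
\Q_\tau\Big[\Big(L^\gamma-\sum_iL_i^\gamma\Big)^+\Big]\le CU_{\gamma-\alpha}(\tau).
\end{equation}
Indeed, \eqref{telescope}, \eqref{many} and Lemma \ref{green} then give $\Q_\tau[L^\gamma]\le CGU_{\gamma-\alpha}(\tau)\le CU_{\gamma-\alpha}(\tau)$, since $-a<\gamma-\alpha<b$.

If $\gamma\le1$, the integrand in \eqref{increment} is at most $\ell^\gamma$, and \eqref{increment} follows from $w\le CU_{-\alpha}$. If $\gamma>1$, put $\eta=\min\{1,\gamma/2\}$ and $\theta=\gamma-\eta$. The integrand is at most
$$
(L'+\bar L)^\gamma-(L')^\gamma\le C\big(\bar L^\gamma+\bar L(L')^{\gamma-1}\big)\le C\big(\bar L^\gamma+\bar L^\eta(L')^\theta\big)\le C\,\mathcal E_{\theta,\eta}.
$$
As $\eta\le\theta\le\gamma-1/2$, we obtain \eqref{increment} by induction on $\lceil2\gamma\rceil$.

For the last assertion, take $\alpha=0$ if $q>0$. If $q=0$, take $\alpha<a$ with $\alpha+b>\gamma$, which is allowed by Lemma \ref{lefttail}(i).
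\end{proof}

We now turn to the positive root. For $\sigma\in\{0,1\}$, define a measure $\pi_\sigma$ on the positive integers by
$$
\pi_\sigma(\{s\})=s^{-\sigma}G\big(\tau_0,(s-1,\sigma)\big).
$$
These measures are finite, since $GU_0(\tau_0)<\infty$.

\begin{lemma}\label{occupation}
\emph{(i)} If $b<\infty$, then $\int s^b\,\pi_0(\dif s)=\infty$.

\noindent\emph{(ii)} Under Assumption \ref{A2}, $x^b\pi_\sigma((x,\infty))\to C_\sigma\in[0,\infty)$ as $x\to\infty$, and $C_0>0$.
\end{lemma}

\begin{proof}
Let $\tau_*$ be a closed type of size $s_*=s(\tau_*)\ge2$, and define $\pi_*$ like $\pi_0$ with $\tau_*$ in place of $\tau_0$. Since $\P(\nu\ge2)>0$, we have $M(\tau_0,\tau_*)>0$. Moreover $\pi_0\ge M(\tau_0,\tau_*)\pi_*$.

(i) Suppose that $GU_b(\tau_*)=\int s^b\pi_*(\dif s)$ is finite. Since $p(b)=1$, \eqref{drift} and Lemma \ref{green} give
$$
s_*^b=G(U_b-MU_b)(\tau_*)\le C\,GU_{b-\delta}(\tau_*)\le Cs_*^{b-\delta}.
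$$
This is false when $s_*$ is large.

(ii) Fix $\sigma$. For $\tau=(s-1,\sigma)$, let $\m_s$ be the measure with mass $M_{\sigma\sigma}(\tau,\tau')(s/s')^\sigma$ at $s'=s(\tau')$. The identity $G=\mathrm{Id}+GM$ reads
$$
\pi_\sigma=\iota_\sigma+\sum_s\pi_\sigma(\{s\})\,\m_s .
$$
Here $\iota_1$ is the unit mass at $1$, and $\iota_0(\{s\})=(GM_{10})(\tau_0,(s-1,0))$. By \eqref{drift} and Lemma \ref{green}, $\int s^b\iota_0(\dif s)\le C\,GU_{b-\delta}(\tau_0)<\infty$.

We apply Lemma \ref{renewal} with $\m=\p$, $\gamma=b$ and $\Phi(x)=\pi_\sigma((x,\infty))$. The remainder is
$$
J(x)=\iota_\sigma((x,\infty))+\sum_s\pi_\sigma(\{s\})J_s(x),\qquad J_s(x)=\m_s((x,\infty))-\p((x/s,\infty)).
$$
Let $\varphi(y)=\int_0^y\operatorname{sgn}(J_s(su))\,u^{b-1}\dif u$. Fubini's theorem and Lemma \ref{onestep}(ii) give
$$
\int_0^\infty|J_s(x)|x^{b-1}\dif x=s^b\Big(\int\varphi(s'/s)\,\m_s(\dif s')-\int\varphi\,\dif\p\Big)\le Cs^{b-\delta}.
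$$
Also $\int s^{b-\delta}\pi_\sigma(\dif s)\le GU_{b-\delta}(\tau_0)<\infty$. So Lemma \ref{renewal} applies and the limit $C_\sigma$ exists.

The same argument applies to $\pi_*$, with the unit mass at $s_*$ in place of $\iota_\sigma$. It gives
$$
\lim_{x\to\infty}x^b\pi_*((x,\infty))\ge\frac1\mu\Big(\frac{s_*^b}b-C\,GU_{b-\delta}(\tau_*)\Big)\ge\frac1\mu\Big(\frac{s_*^b}b-Cs_*^{b-\delta}\Big).
$$
This is positive for large $s_*$, and hence $C_0>0$.
\end{proof}

The last lemma describes a block whose root has a large type. Suppose that Assumption \ref{A2} holds, and set
\begin{equation}\label{alpha}
\alpha=\begin{cases}a,&q=0,\\0,&q>0,\end{cases}\qquad\text{so that }\Lambda=\alpha+b .
\end{equation}
By Lemma \ref{lefttail}, the limits $d_\sigma=\lim_{k\to\infty}w(k,\sigma)/U_{-\alpha}(k,\sigma)$ exist and are finite. If $q=0$, both are positive. If $q>0$, then $d_0=q$ and $d_1=0$.

Let $\hat\P$ be the law of the weighted Galton--Watson tree in which the law of $(\nu,A_1,\dots,A_\nu)$ is reweighted by $\1_{\{\nu=1\}}A_1^{-a}$ if $q=0$, and by $q^{\nu-1}$ if $q>0$. Both weights have mean $1$, and $\hat\E\sum_iA_i^\theta=p(\theta-\alpha)$. Let $\Pi_z$ be the product of the weights along the path from $o$ to $z$, with $\Pi_o=1$, and put $R=\sum_z\Pi_z$. Then $R=1+\sum_iA_iR_i$, where $R_i$ is the same sum for the $i$-th subtree.

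\begin{lemma}\label{scaling}
Suppose that Assumption \ref{A2} holds and $d_\sigma>0$. Then $R<\infty$ $\hat\P$-a.s., and as $k\to\infty$ the law of $(\nu,L_1/2k,\dots,L_\nu/2k)$ under $\P_{(k,\sigma)}$ converges weakly to the law of $(\nu,A_1R_1,\dots,A_\nu R_\nu)$ under $\hat\P$.
\end{lemma}

\begin{proof}
In the definition of $\langle\cdot\rangle_\tau$ we have $k_i/k\to A_i$ in probability. If $q>0$, then $\sigma=0$ and $\prod w(\tau_i)/w(\tau)\to q^{\nu-1}$. If $q=0$, then $A_1^\sigma w(k_1,\sigma)/w(k,\sigma)\to A_1^{-a}$ on $\{\nu=1\}$. By \eqref{offspring} and Fatou's lemma,
$$
\liminf_{k\to\infty}\E_{(k,\sigma)}\Psi\big(\nu,(k_i/k)_i\big)\ge\hat\E\,\Psi\big(\nu,(A_i)_i\big)
$$
for all bounded continuous $\Psi\ge0$. Since $\hat\P$ is a probability measure, this implies weak convergence. With probability tending to $1$, all children have large $k_i$ and the same $\sigma$ as the root. By Lemma \ref{branching} and induction, the first $n$ generations of $\B$, with the marks $\ell(\tau_z)/2k$, converge in law to the first $n$ generations under $\hat\P$, with the marks $\Pi_z$.

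Fix $0<\theta<\min\{1,\Lambda\}$. By subadditivity, \eqref{many} and Lemma \ref{green}, and since $d_\sigma>0$,
$$
\E_\tau\Big[\Big(\sum_{z\in\B,\,|z|>n}\frac{\ell(\tau_z)}{2k}\Big)^\theta\Big]\le\frac{C}{k^\theta w(\tau)}\sum_{m\ge n}M^mU_{\theta-\alpha}(\tau)\le C\rho^n
$$
uniformly in $k\ge1$. Similarly, $\hat\E(\sum_{|z|>n}\Pi_z)^\theta\le\sum_{m\ge n}p(\theta-\alpha)^m\to0$. So the generations beyond the $n$-th are negligible as $n\to\infty$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
Up to a null set, the events $E_o(k,1)$, $k\ge0$, partition the event that the tree is infinite. So $\P^*$ is a mixture of the laws $\P_{(k,1)}$, and the types record the crossings of the whole walk. The open vertices form a ray. Since blocks are finite, this ray contains infinitely many vertices $z_1,z_2,\dots$ of type $\tau_0$. The edges above them are exactly the edges crossed once, so $z_j=X_{\Theta_j}$.

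By Lemma \ref{branching}, the blocks $\B_{z_j}$ are i.i.d., with the law of $\B$ under $\P_{\tau_0}$. During $[\Theta_j,\Theta_{j+1})$ the walk stays in $\B_{z_j}$, and it visits this block at no other time. Let $H^{(j)}$ be the height of $\B_{z_j}$, and put
$$
L^{(j)}=\Theta_{j+1}-\Theta_j,\qquad h^{(j)}=|z_{j+1}|-|z_j| .
$$
Then the triples $(L^{(j)},h^{(j)},H^{(j)})$ are i.i.d., and $L^{(j)}$ has the law of $L$ under $\P_{\tau_0}$. Moreover $1\le h^{(j)}\le H^{(j)}+1$, and $H^{(j)}$ has an exponential tail by Lemma \ref{green}.

In Steps 1 and 2 we suppose that Assumption \ref{A2} holds, and we take $\alpha$ as in \eqref{alpha}. Then $w\le CU_{-\alpha}$, and Lemma \ref{occupation} gives
\begin{equation}\label{dyadic}
\int_{(x,2x]}s^{-\alpha}\,\pi_\sigma(\dif s)\le Cx^{-\Lambda},\qquad x>0 .
\end{equation}

\medskip
\textbf{Step 1. Existence of the limit in \eqref{tail}.}
Fix $\varepsilon>0$. Let $\psi$ equal $0$ on $[0,1]$, equal $1$ on $[1+\varepsilon,\infty)$, and be linear in between. Put
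$$
\Delta_x=\psi(L/x)-\sum_i\psi(L_i/x),\qquad g_x(s,\sigma)=\frac{\Q_\tau[\Delta_x]}{U_{-\alpha}(\tau)}\quad\text{for }\tau=(s-1,\sigma).
$$
We have $|\Delta_x|\le1+N$. Lemma \ref{onestep}(i), with $m=1$ and $t_1=-\alpha$, gives
\begin{equation}\label{Nbound}
\Q_\tau[1+N^2]\le CU_{-\alpha}(\tau).
\end{equation}
Hence the sum in \eqref{telescope} for $\Psi=\psi(L/x)$ is absolutely integrable, and \eqref{many} yields
\begin{equation}\label{keyidentity}
\Q_{\tau_0}[\psi(L/x)]=\sum_{\sigma=0}^1\int s^{-\alpha}g_x(s,\sigma)\,\pi_\sigma(\dif s).
\end{equation}

We first bound $g_x$. Choose $\theta<\Lambda$ so close to $\Lambda$ that $\theta+\eta>\Lambda$, where $\eta=\min\{1,\theta\}$. Separating the largest of the $L_i$,
$$
|\Delta_x|\le C\min\{1,\bar L/x\}\1_{\{L>x\}}+N\1_{\{L''>x\}} .
$$
If $L>x$, then $L'>x/2$ or $\bar L>x/2$. Therefore, by \eqref{calE},
$$
|\Delta_x|\le Cx^{-\theta-\eta}\big(\bar L^\eta(L')^\theta+\bar L^{\theta+\eta}+N(L'')^{\theta+\eta}\big)\le Cx^{-\theta-\eta}\mathcal E_{\theta,\eta}.
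$$
Lemma \ref{moments} and \eqref{Nbound} now give
\begin{equation}\label{domination}
|g_x(s,\sigma)|\le C\min\{1,(s/x)^{\theta+\eta}\}.
\end{equation}

Next let $x\to\infty$ and $s/x\to u\in(0,\infty)$. We claim that
\begin{equation}\label{pointwise}
g_x(s,\sigma)\to d_\sigma\chi(u),\qquad\chi(u):=\hat\E\Big[\psi(2uR)-\sum_i\psi(2uA_iR_i)\Big].
\end{equation}
If $d_\sigma>0$, this follows from Lemma \ref{scaling}, because \eqref{Nbound} makes $\Delta_x$ uniformly integrable. If $d_\sigma=0$, then $\sigma=1$ and $\alpha=0$. In that case we bound the weight of the open child by $CU_{-\delta}$ and obtain $\Q_\tau[1+N]\le CU_{-\delta}(\tau)$ from Lemma \ref{onestep}(i). So $g_x(s,1)\to0$, and the claim holds again. The function $\chi$ is continuous by dominated convergence, and the convergence in \eqref{pointwise} is locally uniform in $u$.

Multiply \eqref{keyidentity} by $x^\Lambda$. By \eqref{dyadic} and \eqref{domination}, the ranges $s\le u_0x$ and $s>x/u_0$ contribute at most $C(u_0^{\theta+\eta-\Lambda}+u_0^\Lambda)$, which is small with $u_0$. By Lemma \ref{occupation}(ii), the image of $x^b\pi_\sigma$ under $s\mapsto s/x$ converges vaguely on $(0,\infty)$ to $C_\sigma bu^{-b-1}\dif u$. Together with \eqref{pointwise}, this gives
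$$
x^\Lambda\E_{\tau_0}\psi(L/x)\longrightarrow\kappa_\varepsilon:=\frac{b\,(d_0C_0+d_1C_1)}{w(\tau_0)}\int_0^\infty\chi(u)u^{-\Lambda-1}\dif u<\infty .
$$
Finally, $\psi(L/x)\le\1_{\{L>x\}}\le\psi((1+\varepsilon)L/x)$. So all limit points of $x^\Lambda\P_{\tau_0}(L>x)$ lie in $[\kappa_\varepsilon,(1+\varepsilon)^\Lambda\kappa_\varepsilon]$. As $\varepsilon$ is arbitrary, a finite limit $C_*$ exists.

\medskip
\textbf{Step 2. Positivity of $C_*$.}
Let $Y$ be the number of vertices $z\in\B$ with $s(\tau_z)>x$. Let $Y_i$ be the same count for the block of the $i$-th child, with $Y_i=0$ if $k_i=0$. Since $d_0>0$ and $C_0>0$, \eqref{many} gives
$$
\Q_{\tau_0}[Y]\ge c\int_{(x,2x]}s^{-\alpha}\pi_0(\dif s)\ge cx^{-\Lambda}
$$
for large $x$. For each $\theta\in(0,\Lambda)$, Lemma \ref{green} gives $\Q_\tau[Y]\le Cx^{-\theta}GU_{\theta-\alpha}(\tau)\le Cx^{-\theta}U_{\theta-\alpha}(\tau)$. Now
$$
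Y^2-\sum_iY_i^2=\1_{\{s>x\}}\Big(1+2\sum_iY_i\Big)+\sum_{i\ne j}Y_iY_j .
$$
By Lemma \ref{onestep}(i), the $\Q_\tau$-integral of this expression is at most $CU_{-\alpha}(\tau)(s/x)^{2\theta}$. We use $\theta=3\Lambda/4$ when $s\le x$ and $\theta=\Lambda/4$ when $s>x$. Then \eqref{telescope}, \eqref{many} and \eqref{dyadic} give
$$
\Q_{\tau_0}[Y^2]\le C\sum_\sigma\int s^{-\alpha}\min\{(s/x)^{3\Lambda/2},(s/x)^{\Lambda/2}\}\,\pi_\sigma(\dif s)\le Cx^{-\Lambda}.
$$
For $x\ge2$, $Y\ge1$ implies $L>x$. By the Cauchy--Schwarz inequality,
$$
\P_{\tau_0}(L>x)\ge\frac{(\E_{\tau_0}Y)^2}{\E_{\tau_0}Y^2}\ge cx^{-\Lambda}
$$
for large $x$. Hence $C_*>0$, and \eqref{tail} is proved.

\medskip
\textbf{Step 3. Proof of (a).}
Assumption \ref{A2} is not used in this step. For $\Theta_j\le n<\Theta_{j+1}$ we have
\begin{equation}\label{sandwich}
|z_j|\le|X_n|\le|z_j|+H^{(j)} .
\end{equation}
Let $\bar h$ be the mean of $h^{(1)}$. The strong law of large numbers gives $|X_n|/n\to v:=\bar h/\E_{\tau_0}L$ a.s. If $\Lambda>1$, then $\E_{\tau_0}L<\infty$ by Lemma \ref{moments}, so $v>0$.

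Let $\Lambda\le1$, and define $\alpha$ by \eqref{alpha}. We have $w(k,0)\ge cs^{-\alpha}$, by Lemma \ref{lefttail}(ii) if $q=0$ and trivially if $q>0$. Since $1-\alpha\ge b$, \eqref{many} and Lemma \ref{occupation}(i) give
$$
\Q_{\tau_0}[L]=G(w\ell)(\tau_0)\ge c\int s^{1-\alpha}\pi_0(\dif s)\ge c\int s^b\,\pi_0(\dif s)=\infty .
$$
Thus $v=0$.

Let $\Lambda>2$, so that $\E_{\tau_0}L^2<\infty$. Let $j_n\le n$ be the index with $\Theta_{j_n}\le n<\Theta_{j_n+1}$. By \eqref{sandwich},
$$
|X_n|-vn=\sum_{j<j_n}(h^{(j)}-vL^{(j)})+O\Big(\Theta_1+\max_{j\le n}(L^{(j)}+H^{(j)})\Big).
$$
The error is $o(\sqrt n)$ in probability. The summands are centred, and $j_n/n\to1/\E_{\tau_0}L$ a.s. Anscombe's theorem gives the normal limit. Its variance is positive, because $(h^{(1)},L^{(1)})$ takes each of the values $(1,1)$ and $(1,3)$ with positive probability.

\medskip
\textbf{Step 4. The limit laws in (b).}
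Let $\Lambda\le2$. Put $a_j=j^{1/\Lambda}$ if $\Lambda<2$, and $a_j=\sqrt{j\log j}$ if $\Lambda=2$. Put $b_j=0$ if $\Lambda<1$, $b_j=j\,\E_{\tau_0}[L;L\le j]$ if $\Lambda=1$, and $b_j=j\,\E_{\tau_0}L$ if $\Lambda>1$. By \eqref{tail} and the classical theorem on domains of attraction \cite[Section XVII.5]{Fel}, $(\Theta_j-b_j)/a_j$ converges to a non-degenerate $\Lambda$-stable law with the properties listed in the theorem.

Let $m_n=\lfloor n/\bar h\rfloor$ and $r_n=\lceil\sqrt n\,(\log n)^{1/4}\rceil$. We have $\max_{j\le n}H^{(j)}=O(\log n)$ in probability. By Chebyshev's inequality for the sums of the $h^{(j)}$, and by \eqref{sandwich},
$$
\Theta_{m_n-r_n}\le T_n\le\Theta_{m_n+r_n}
$$
with probability tending to $1$. The difference of the two bounds is a sum of $2r_n$ copies of $L$. In probability, it is of order $r_n^{1/\Lambda}$, $r_n\log r_n$ or $r_n$, according as $\Lambda<1$, $\Lambda=1$ or $\Lambda>1$. In each case this is $o(a_n)$. Hence $(T_n-b_{m_n})/a_n$ converges in law to a positive multiple $S$ of the stable variable above. If $\Lambda>1$, then $b_{m_n}=n/v+O(1)$. If $\Lambda=1$, then $u_n:=b_{m_n}\sim c_*n\log n$ with $c_*=C_*/\bar h$. This proves the four statements about $T_n$.

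Let $X_n^*=\max_{j\le n}|X_j|$. By \eqref{sandwich}, $0\le X_n^*-|X_n|\le\Theta_1+\max_{j\le n}H^{(j)}$, which is $O(\log n)$ in probability. So we may replace $|X_n|$ by $X_n^*$, for which $\{X_n^*\ge y\}=\{T_{\lceil y\rceil}\le n\}$. If $\Lambda<1$ and $x>0$, this gives
$$
\P^*(X_n^*\ge xn^\Lambda)\to\P(x^{1/\Lambda}S\le1)=\P(S^{-\Lambda}\ge x).
$$
If $1<\Lambda\le2$ and $x\in\R$, then $a_{\lceil vn+xa_n\rceil}\sim v^{1/\Lambda}a_n$, and so
$$
\P^*(X_n^*\ge vn+xa_n)\to\P(x/v+v^{1/\Lambda}S\le0)=\P(-v^{1+1/\Lambda}S\ge x).
$$
If $\Lambda=1$, then $T_n/(n\log n)\to c_*$ in probability, and inversion gives $X_n^*\log n/n\to1/c_*$ in probability. This finishes the proof.
\end{proof}

\begin{remark}
\normalfont Here is an example in which every regime occurs. Let $\E\nu<\infty$, and let the weights be i.i.d.\ and independent of $\nu$, with $\log A_i$ uniform on $[-1,1]$. Then $\min_{0\le t\le1}\E\sum_iA_i^t=\E\nu>1$, so the walk is transient by the criterion of \cite{LP}. We have
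$$
p(t)=f'(q)\,\frac{\sinh t}t ,
$$
so if $f'(q)>0$, then $a=b$ is the positive root of $\sinh b=b/f'(q)$.

On a leafless tree, $f'(q)=p_1:=\P(\nu=1)$ and $\Lambda=2b$. The fluctuations are diffusive for $p_1<1/\sinh1\approx0.851$, and are of order $\sqrt{n\log n}$ at this value. They are stable, with positive speed, for $p_1$ between this value and $1/(2\sinh\frac12)\approx0.960$. At the latter value $|X_n|$ is of order $n/\log n$, and above it $|X_n|/n^{2b}\Rightarrow S^{-2b}$.

If leaves are added with a small probability, then $f'(q)$ and $b$ change little, but $\Lambda=b$. So an arbitrarily small density of leaves essentially halves the exponent.
\end{remark}

\end{document}
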